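\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{theorem*}{Theorem}

\title[A short construction of the crossed balance]{A short construction of the crossed balance on twisted representations of a conformal net}
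\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act on a conformal net $\A$, rational or not. We give a short proof of Mar\'in-Salvador's theorem that the $G$-twisted representations of $\A$ form a $G$-crossed balanced $\mathrm{W}^*$-tensor category. The balance is an explicit product of three local unitaries, and its axioms are checked without using conformal covariance of representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conformal net $\A$ describes a chiral conformal field theory by von Neumann algebras $\A(I)$, indexed by the intervals of the circle and acting on a vacuum Hilbert space $H_0$. Its representations form a braided tensor category $\Rep(\A)$. On representations of finite index, duality produces a balance, and the spin and statistics theorem \cite{GL96} identifies it with a full rotation of the circle. General representations have no duals, so the compatibility of this rotation with the braiding needs a different argument.

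\subsection*{Twisted representations and their balance}
When a group $G$ acts on $\A$, one also has the representations twisted by elements of $G$. M\"uger \cite{Mug05} introduced them as localized endomorphisms and constructed their $G$-crossed braiding. Mar\'in-Salvador described the resulting category $\Rep^G(\A)$ by Connes fusion and proved the following \cite[Thms.~3.31 and 3.32]{MSa}.

\begin{theorem*}
For every conformal net $\A$ and every discrete group $G$ acting faithfully on it, Connes fusion makes $\Rep^G(\A)$ a $G$-crossed braided $\mathrm{W}^*$-tensor category with a canonical $G$-crossed balance. This balance is the rotation $e^{-2\pi iL_0}$.
\end{theorem*}

We reprove all of this, including the construction of the tensor product and the crossed braiding. The crossed balanced structure is obtained in Theorem~\ref{thm:main}. Propositions~\ref{prop:same} and~\ref{prop:L0} check that it is the structure of \cite{MSa}.

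The balance is defined as follows. Carry a small arc once clockwise around the circle in two steps, each a diffeomorphism supported in an interval, and let $u,v$ be unitaries on $H_0$ implementing the two steps. The composite fixes the arc, so it too is supported in an interval. A twisted representation $\pi$ can therefore be evaluated on each of $u$, $v$ and $vu$, and we put
\[
\theta=\pi(vu)^*\,\pi(v)\,\pi(u).
\]
Each factor comes from a single local algebra, so its action on a fusion can be read off from the definition of fusion. This one-line computation, applied three times, gives the balancing axiom.

\subsection*{Relation to earlier work}
The proof in \cite{MSa} extends the work of Gui \cite{Gui21} to twisted representations. The note \cite{MSb} treats the trivial group, quoting the results of \cite{Gui21}. Our argument removes two parts of these proofs.

The first is conformal covariance. There, each representation is given an action of a central extension of the diffeomorphism group, by Henriques' colimit theorem \cite{Hen19}. A candidate formula for this action on a fusion is shown to be unitary, multiplicative and correct, and is then specialized to a rotation. We construct no group action. The colimit theorem appears only in Section~\ref{sec:compare}, after the balance is established, to give a meaning to the symbol $L_0$.

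The second is the two-sided theory of fusion: fusion over pairs of intervals, transport over the configuration space of two points, the comparison of left and right actions, triple fusion, and right creation operators. We use only left creation operators. The relations that these satisfy with the associator and the braiding are propositions in \cite[Sec.~3]{Gui21} and \cite[Sec.~3.6]{MSa}. We take them as definitions, each justified by comparing two inner products.

Several ingredients are borrowed. Connes fusion was brought to this subject by Wassermann \cite{Was98}. Path continuation, the creation operators, and their use in proving the hexagons are due to Gui, and the twisted versions to Mar\'in-Salvador. Formula \eqref{eq:key} is the local case of their covariance formula \cite[Thm.~2.21]{Gui21}, \cite[Thm.~3.22]{MSa}. The idea of implementing global transformations by products of local unitaries is that of D'Antoni, Fredenhagen and K\"oster \cite{DFK04}. No result of \cite{MSa,MSb,Gui21,Mug05} is used in the proof of Theorem~\ref{thm:main}.

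\section{Preliminaries}

\subsection{Conformal nets and twisted representations}\label{sec:nets}
Hilbert spaces are separable and representations are unital. A \emph{conformal net} $\A$ is an isotonous, local family of von Neumann algebras on $H_0$, indexed by the intervals of $S^1$. It is covariant under a strongly continuous projective unitary representation $U$ of $\Diff^+(S^1)$, and a diffeomorphism fixing an interval pointwise acts trivially on its algebra. On the M\"obius group, $U$ comes from a positive energy unitary representation. The invariant vectors of the latter form a line $\C\Omega$, and $\Omega$ is cyclic for the net. We leave aside the case $H_0=\C\Omega$, where the theorem is trivial.

An \emph{automorphism} $g$ of $\A$ is given by a unitary $V_g$ that fixes $\Omega$ and normalizes every local algebra. We write $g(x)=V_gxV_g^*$, and we have $V_gV_h=V_{gh}$. Fix any subgroup $G\subset\Aut(\A)$, regarded as a discrete group.

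We work on the universal cover of $S^1=\R/\Z$. From now on, an \emph{interval} is a set $I=(s,t)\subset\R$ with $0<t-s<1$, and $\A(I)$ is the algebra of its image in $S^1$. Put
\[
I^+=(t,s+1),\qquad I^-=(t-1,s).
\]
We write $J\prec I$ if $J\subset I^-$. Comparing endpoints gives
\begin{equation}\label{eq:prec}
J\prec I\iff I\subset J^+\iff J+1\subset I^+\iff I-1\prec J.
\end{equation}
The proof of Theorem~\ref{thm:main} uses the following standard facts about $\A$.
\begin{enumerate}
\item Haag duality: $\A(I^+)'=\A(I)$ \cite[Thm.~2.19]{GF93}.
\item Additivity: if $I$ is a union of intervals $J$, then the $\A(J)$ generate $\A(I)$ \cite{FJ96}.
\item Each $\A(I)$ is a type III factor \cite[Prop.~1.2]{GL96}. Hence its nonzero separable representations are normal and mutually unitarily equivalent \cite[Secs.~V.3 and V.5]{Tak}.
\item If a unitary $u$ represents $U(f)$, then $g(u)=u$ for every automorphism $g$.
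\end{enumerate}
Fact (4) holds up to a phase by uniqueness of the diffeomorphism symmetry, see \cite[Thm.~6.1.9]{Wei05} and \cite[Ch.~3]{CKLW}. As observed in \cite[Rem.~3.14]{MSa}, the phase is a character of $\Diff^+(S^1)$, and it is trivial because this group is simple \cite{Thu74}.

\begin{definition}
A \emph{$g$-twisted representation} is a Hilbert space $H$ with representations $\pi_I=\pi^H_I$ of the algebras $\A(I)$ such that
\[
\pi_N|_{\A(I)}=\pi_I\quad\text{for }I\subset N,\qquad\qquad \pi_{I+1}=\pi_I\circ g.
\]
These form a $\mathrm{W}^*$-category $\Rep^g(\A)$, whose morphisms are the bounded operators intertwining all the $\pi_I$. We set $\Rep^G(\A)=\bigoplus_{g\in G}\Rep^g(\A)$, allowing countable direct sums.
\end{definition}

Such a family is determined by the intervals with left endpoint in $(0,1]$, one above each interval of $S^1$. Keeping only those gives the formulation with a base point in \cite[Def.~2.4]{MSa}.

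For $k\in G$, let $T_kH$ be the space $H$ with the representations $\pi_I\circ k^{-1}$, and let $T_k$ be the identity on morphisms. If $H$ is $g$-twisted, then $T_kH$ is $kgk^{-1}$-twisted. Moreover $T_kT_l=T_{kl}$.

\subsection{Crossed balanced categories}
Let $\Ccal=\bigoplus_{g}\Ccal_g$ be a $G$-graded $\mathrm{W}^*$-tensor category. Thus $\otimes$ is a bilinear $*$-functor, normal in each variable, with unitary associator and unitors, and it maps $\Ccal_g\times\Ccal_h$ to $\Ccal_{gh}$. Suppose that $G$ acts by $\mathrm{W}^*$-tensor functors $T_k$ with $T_k\Ccal_g\subset\Ccal_{kgk^{-1}}$, and denote their unitary structure maps by
\[
s_k:T_kX\otimes T_kY\to T_k(X\otimes Y),\qquad i_k:\mathbf 1\to T_k\mathbf 1.
\]
In our case $T_e=\id$ and $T_kT_l=T_{kl}$ will hold as equalities of tensor functors. Below, $X\in\Ccal_g$, $Y\in\Ccal_h$, $Z\in\Ccal$ and $k\in G$, and associators are suppressed.

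\begin{definition}
A \emph{$G$-crossed braiding} is a natural family of unitaries $\B_{X,Y}:X\otimes Y\to T_gY\otimes X$ satisfying
\begin{align}
T_k(\B_{X,Y})\,s_k&=s_k\,\B_{T_kX,T_kY},\tag{B1}\label{B1}\\
\B_{X,Y\otimes Z}&=(s_g\otimes\id)(\id\otimes\B_{X,Z})(\B_{X,Y}\otimes\id),\tag{B2}\label{B2}\\
\B_{X\otimes Y,Z}&=(\B_{X,T_hZ}\otimes\id)(\id\otimes\B_{Y,Z}).\tag{B3}\label{B3}
\end{align}
A \emph{$G$-crossed balance} is a natural family of unitaries $\theta_X:X\to T_gX$ satisfying
\begin{align}
\theta_{T_kX}&=T_k(\theta_X),\tag{T1}\label{T1}\\
\theta_{X\otimes Y}&=s_{gh}\,(\theta_{T_{ghg^{-1}}X}\otimes\theta_{T_gY})\,\B_{T_gY,X}\,\B_{X,Y}.\tag{T2}\label{T2}
\end{align}
\end{definition}

\section{The crossed balanced structure on twisted representations}\label{sec:main}

All structure on $\Rep^G(\A)$ is defined summand by summand, so it suffices to treat nonzero homogeneous objects. Throughout, $H,K,R$ are such objects, $H$ is $g$-twisted and $K$ is $h$-twisted.

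\subsection{Connes fusion}
For an interval $I$, let
\[
X_I(H)=\{a\in B(H_0,H)\mid ax=\pi^H_{I^+}(x)a\text{ for all }x\in\A(I^+)\}.
\]
This space increases with $I$, and it contains a unitary by fact (3). We have $X_I(H_0)=\A(I)$. Directly from the definitions,
\begin{equation}\label{eq:shiftX}
X_I(T_kH)=X_I(H)V_k^*,\qquad X_{I-1}(H)=X_I(T_gH)=X_I(H)V_g^*.
\end{equation}

Let $a,a'\in X_I(H)$ and $x\in\A(I)$. Then $a^*a'\in\A(I)$ by Haag duality, and $ax\in X_I(H)$ by locality. Also $\pi_I(x)a\in X_I(H)$. Indeed, if the closure of $J$ lies in $I^+$, then $I$ and $J$ lie in a common interval, so $\pi_I(x)$ commutes with $\pi_J(\A(J))$. By additivity it commutes with $\pi_{I^+}(\A(I^+))$.

The \emph{Connes fusion over $I$} is the separated completion $H\boxtimes_IK$ of $X_I(H)\otimes K$ for the form
\[
\langle a\otimes\eta\mid a'\otimes\eta'\rangle=\langle\pi^K_I(a'^*a)\eta\mid\eta'\rangle.
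\]
For any unitary $a_0\in X_I(H)$, the map
\begin{equation}\label{eq:triv}
a\otimes\eta\longmapsto\pi^K_I(a_0^*a)\eta
\end{equation}
preserves the form. So the form is positive, and \eqref{eq:triv} identifies $H\boxtimes_IK$ with $K$. For $I\subset N$ the same $a_0$ serves for both intervals, so the inclusion $X_I(H)\subset X_N(H)$ induces a unitary $H\boxtimes_IK\to H\boxtimes_NK$.

These unitaries respect composition of inclusions. The intervals cover $\R$ and are closed under nonempty finite intersections, so we have a local system of Hilbert spaces on $\R$. Define $H\boxtimes K$ to be its space of global sections. As $\R$ is simply connected, restriction identifies $H\boxtimes K$ with every $H\boxtimes_IK$.

For $a\in X_I(H)$, define the \emph{creation operator}
\[
L_I(a):K\to H\boxtimes K,\qquad\eta\mapsto a\otimes\eta.
\]
By construction, $L_I(a)=L_N(a)$ for $I\subset N$. By \eqref{eq:triv}, $L_I(a)$ is unitary whenever $a$ is, and
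\begin{equation}\label{eq:L}
L_I(a)^*L_I(a')=\pi_I^K(a^*a'),\qquad L_I(ax)=L_I(a)\pi_I^K(x)\quad(x\in\A(I)).
\end{equation}
Let $x\in\A(I)$ act on $H\boxtimes K$ by $L_I(a_0)\,\pi_I^K(a_0^*\pi_I^H(x)a_0)\,L_I(a_0)^*$. This is a representation $\pi_I^{H\boxtimes K}$ of $\A(I)$, and \eqref{eq:L} gives
\begin{equation}\label{eq:action}
\pi_I^{H\boxtimes K}(x)\,L_I(a)=L_I(\pi_I^H(x)a)\qquad(a\in X_I(H)).
\end{equation}
Hence it is independent of $a_0$ and compatible with inclusions of intervals.

\begin{proposition}\label{prop:fusion}
The operator $L_I(a)$ intertwines $\pi^K_{I^+}$ and $\pi^{H\boxtimes K}_{I^+}$, and $H\boxtimes K$ is a $gh$-twisted representation.
\end{proposition}
\begin{proof}
Suppose that the closure of $J$ lies in $I^+$, and let $x\in\A(J)$. Then $\pi^H_{J-1}(g(x))a=\pi^H_J(x)a=ax$. Each of $I\cup J$ and $I\cup(J-1)$ lies in an interval. Applying \eqref{eq:action} and \eqref{eq:L} in those two intervals gives
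\[
\pi^{H\boxtimes K}_J(x)L_I(a)=L_I(a)\pi^K_J(x),\qquad
\pi^{H\boxtimes K}_{J-1}(g(x))L_I(a)=L_I(a)\pi^K_{J-1}(x).
\]
By additivity, both identities hold for $J=I^+$. The first is the intertwining property. Replacing $x$ by $h(x)$ in the second makes the right-hand sides equal. Taking $a$ unitary, we get $\pi^{H\boxtimes K}_{J}=\pi^{H\boxtimes K}_{J-1}\circ gh$ for $J=I^+$, and every interval has this form.
\end{proof}

In particular, $L_I(a)b\in X_I(H\boxtimes K)$ for $a\in X_I(H)$ and $b\in X_I(K)$. We will produce morphisms by means of the next two observations.

\begin{lemma}\label{lem:maps}\leavevmode
\begin{enumerate}
\item[(i)] Let $A_j:M\to M'$ and $B_j:M\to M''$ be families of bounded operators with $A_i^*A_j=B_i^*B_j$ for all $i,j$. If $A_0$ and $B_0$ are unitary for some index $0$, there is a unique operator $W$ with $WA_j=B_j$ for all $j$, and it is unitary.
\item[(ii)] Let $W_I$ be operators between two $g$-twisted representations, such that $W_I$ intertwines the representations $\pi_I$, and $W_I=W_N$ for $I\subset N$. Then all $W_I$ are equal to a single morphism.
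\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $W=B_0A_0^*$. For (ii), any two intervals are joined by a zigzag of inclusions.
\end{proof}

Given morphisms $E:H\to H'$ and $F:K\to K'$, put $E\boxtimes F=L_I(Ea_0)FL_I(a_0)^*$. By \eqref{eq:L}, this operator is characterized by
\begin{equation}\label{eq:functor}
(E\boxtimes F)\,L_I(a)=L_I(Ea)\,F\qquad(a\in X_I(H)).
\end{equation}
By \eqref{eq:action} and Lemma~\ref{lem:maps}(ii), it is a morphism independent of $I$. Under \eqref{eq:triv} it becomes $\pi_I^{K'}(a_0'^*Ea_0)F$, where $a_0'\in X_I(H')$ is a unitary. Hence $\boxtimes$ is a bilinear $*$-functor, normal in each variable.

\subsection{Associativity and the action of $G$}
In this subsection we write $L=L_I$, and $a,b,c$ range over $X_I(H)$, $X_I(K)$, $X_I(R)$.

\begin{proposition}\label{prop:tensor}
There are unique natural unitary morphisms satisfying, for all $I$,
\begin{align*}
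\alpha&:(H\boxtimes K)\boxtimes R\to H\boxtimes(K\boxtimes R),&\alpha\,L(L(a)b)&=L(a)L(b),\\
\ell&:H_0\boxtimes K\to K,&\ell\,L(x)&=\pi_I^K(x)\quad(x\in\A(I)),\\
r&:H\boxtimes H_0\to H,&r\,L(a)&=a,\\
s_k&:T_kH\boxtimes T_kK\to T_k(H\boxtimes K),&s_k\,L(aV_k^*)&=L(a).
\end{align*}
Together with $i_k=V_k^*:H_0\to T_kH_0$, they make $\Rep^G(\A)$ a $\mathrm{W}^*$-tensor category with an action of $G$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:maps}(i). By \eqref{eq:L} and \eqref{eq:action}, the products $A_i^*A_j$ and $B_i^*B_j$ agree in each of the four cases. Their common values are
\[
\pi_I^R\big(b^*\pi_I^K(a^*a')b'\big),\qquad\pi_I^K(x^*x'),\qquad a^*a',\qquad\pi_I^K(a^*a').
\]
So we obtain four unitaries for each $I$. By uniqueness, they do not change when $I$ is enlarged. They intertwine the actions of $y\in\A(I)$, because by \eqref{eq:action} acting by $y$ makes the same substitution in both families. It is $a\mapsto\pi^H_I(y)a$ for $\alpha$ and $r$, it is $x\mapsto yx$ for $\ell$, and it is $a\mapsto\pi^H_I(k^{-1}(y))a$ for $s_k$. Thus they are morphisms by Lemma~\ref{lem:maps}(ii), and they are natural by \eqref{eq:functor}.

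For each coherence axiom, compose both of its sides with the operator in the middle column below, which is unitary for unitary $a,b,c$. By the defining formulas and \eqref{eq:functor}, both sides give the operator in the last column.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{axiom}&\text{applied to}&\text{both sides give}\\\hline
\text{pentagon}&L(L(L(a)b)c)&L(a)L(b)L(c)\\
(\id\boxtimes\ell)\alpha=r\boxtimes\id&L(L(a)1)&L(a)\\
T_k(\alpha)s_k(s_k\boxtimes\id)=s_k(\id\boxtimes s_k)\alpha&L(L(aV_k^*)bV_k^*)&L(a)L(b)\\
T_k(\ell)s_k(i_k\boxtimes\id)=\ell&L(1)&1\\
T_k(r)s_k(\id\boxtimes i_k)=r&L(aV_k^*)&aV_k^*\\
T_k(s_l)s_k=s_{kl}&L(aV_l^*V_k^*)&L(a)
\end{array}
\]
Finally, $T_k(i_l)i_k=V_l^*V_k^*=i_{kl}$, and $s_e,i_e$ are identities.
\end{proof}

From now on we suppress $\alpha$, so that $L_I(a)L_I(b)=L_I(L_I(a)b)$.

\subsection{The crossed braiding}

\begin{proposition}\label{prop:braiding}
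There is a unique $G$-crossed braiding on $\Rep^G(\A)$ such that
\begin{equation}\label{eq:B}
\B_{H,K}\,L_I(a)\,b=L_J(bV_g^*)\,a
\end{equation}
whenever $J\prec I$, $a\in X_I(H)$ and $b\in X_J(K)$.
\end{proposition}
\begin{proof}
Fix $J\prec I$. Since $I\subset J^+$ and $J+1\subset I^+$, we have
\begin{align*}
(L_I(a)b)^*\,L_I(a')b'&=b^*\pi^K_I(a^*a')b'=b^*b'\,a^*a',\\
(L_J(bV_g^*)a)^*\,L_J(b'V_g^*)a'&=a^*\pi^H_J(g(b^*b'))a'=a^*\pi^H_{J+1}(b^*b')a'=a^*a'\,b^*b'.
\end{align*}
These agree by locality. By Lemma~\ref{lem:maps}(i), formula \eqref{eq:B} defines a unitary $H\boxtimes K\to T_gK\boxtimes H$, which does not change when $I$ and $J$ shrink. The open rectangles $J\times I$ with $J\prec I$ cover the connected strip $\{(y,z)\mid y<z<y+1\}$, so the unitary is independent of the pair.

By Proposition~\ref{prop:fusion}, $L_J(bV_g^*)$ intertwines the representations $\pi_I$. Acting by $x\in\A(I)$ therefore replaces $a$ by $\pi_I^H(x)a$ in both $L_I(a)b$ and $L_J(bV_g^*)a$. As $I$ is arbitrary, $\B_{H,K}$ is a morphism. It is natural by \eqref{eq:functor}.

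To check the axioms, take $a,b,c$ unitary. Both sides of \eqref{B1} send $L_I(aV_k^*)bV_k^*$ to $L_J(bV_g^*)aV_k^*$, because $V_k^*V_{kgk^{-1}}^*=V_g^*V_k^*$.

For the other two axioms, choose $J\prec I$ inside a common interval $N$. Then
\[
(\B_{H,K}\boxtimes\id)\,L_I(a)L_J(b)=L_N\big(\B_{H,K}L_I(a)b\big)=L_J(bV_g^*)L_I(a).
\]
Let $c\in X_J(R)$. The three factors on the right of \eqref{B2} act by
\[
L_I(a)L_J(b)c\mapsto L_J(bV_g^*)L_I(a)c\mapsto L_J(bV_g^*)L_J(cV_g^*)a\mapsto L_J\big(L_J(b)cV_g^*\big)a.
\]
This is \eqref{eq:B} for $\B_{H,K\boxtimes R}$. For \eqref{B3}, take $b\in X_I(K)$ instead. The two factors on the right act by
\[
L_I(L_I(a)b)c=L_I(a)L_I(b)c\mapsto L_I(a)L_J(cV_h^*)b\mapsto L_J(cV_{gh}^*)L_I(a)b.
\]
This is \eqref{eq:B} for $\B_{H\boxtimes K,R}$.
\end{proof}

\subsection{Local diffeomorphisms}
Let $\Dcal$ be the group of diffeomorphisms $f$ of $\R$ with $f(t+1)=f(t)+1$. An \emph{implementer} of $f$ is a unitary on $H_0$ that represents the value of $U$ on the induced diffeomorphism of $S^1$. Thus $f$ and $f+1$ have the same implementers.

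We say that $f$ is \emph{supported} in an interval $N$ if it is the identity outside $N+\Z$. In that case $fN=N$, and the implementers of $f$ lie in $\A(N)$ by Haag duality. We call $f$ \emph{local} if it is the identity on some interval $P$.

Such an $f$ is supported in an interval containing any given $I$ that is shorter than $P$. Indeed, $I^+\cap(P+\Z)$ then contains an interval $Q$, and $N=Q^-$ works.

\begin{lemma}\label{lem:welldef}
Let $u$ implement a local $f$. The unitary $\pi^H(u):=\pi^H_N(u)$ is the same for all intervals $N$ in which $f$ is supported.
\end{lemma}
\begin{proof}
Since $g(u)=u$, translating $N$ by an integer changes nothing. Let $f$ be supported in both $N$ and $N'$. As in \cite[Sec.~2.1]{Hen19}, we split $f$ along the components of the intersection. The images of $N$ and $N'$ in $S^1$ meet in at most two arcs, which have disjoint closures. So $f$ is a product of at most two elements of $\Dcal$, each supported in an interval having integer translates inside $N$ and inside $N'$. On the implementers of these factors, $\pi_N$ and $\pi_{N'}$ agree.
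\end{proof}

In particular, $\pi^H(uu')=\pi^H(u)\pi^H(u')$ if the two diffeomorphisms are the identity on a common interval. The next lemma is the main step towards the balance.

\begin{lemma}\label{lem:key}
Let $u$ implement a local $f$. For every interval $I$ and $x\in\A(I)$,
\begin{equation}\label{eq:cov}
\pi^H(u)\,\pi^H_I(x)\,\pi^H(u)^*=\pi^H_{fI}(uxu^*).
\end{equation}
For every sufficiently short $I$ and $a\in X_I(H)$,
\begin{equation}\label{eq:key}
\pi^{H\boxtimes K}(u)\,L_I(a)=L_{fI}\big(\pi^H(u)au^*\big)\,\pi^K(u).
\end{equation}
\end{lemma}
\begin{proof}
If $I$ is short enough, $f$ is supported in an interval $N$ containing $I$, and hence $fI$. Then \eqref{eq:cov} holds because $\pi^H_N$ is a homomorphism. Additivity extends it to all $I$. Applied to $I^+$, it shows that $\pi^H(u)au^*\in X_{fI}(H)$. For short $I$ and $N$ as before, \eqref{eq:action} and \eqref{eq:L} now give
\[
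\pi_N^{H\boxtimes K}(u)L_N(a)=L_N\big(\pi_N^H(u)au^*\cdot u\big)=L_N\big(\pi_N^H(u)au^*\big)\pi_N^K(u).\qedhere
\]
\end{proof}

\subsection{The crossed balance}
A \emph{half-turn at $z\in\R$} is an $f\in\Dcal$ with $f(t)=t-\frac12$ near $z$ and $f(t)=t$ near $z+\frac14$. To obtain one, flow for time $\frac12$ along a periodic vector field that equals $-\partial_t$ near $[z-\frac12,z]$ and vanishes near $z+\frac14$.

Choose half-turns $f_1$ at $z$ and $f_2$ at $z-\frac12$, with implementers $u$ and $v$. Then $f_3=f_2f_1+1$ is the identity near $z$. So $f_3$ is local, and it is implemented by $vu$.

\begin{definition}\label{def:theta}
We set $\theta_H=\pi^H(vu)^*\,\pi^H(v)\,\pi^H(u)$.
\end{definition}

Apply Lemma~\ref{lem:key} successively to $f_1$, $f_2$ and $f_3^{-1}$. Their composite is $t\mapsto t-1$, and the product of their implementers is $(vu)^*vu=1$. Hence
\begin{align}
\theta_H\,\pi^H_I(x)\,\theta_H^*&=\pi^H_{I-1}(x)=\pi^H_I(g^{-1}(x))&&\text{for all $I$,}\label{eq:theta1}\\
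\theta_{H\boxtimes K}\,L_I(a)&=L_{I-1}(\theta_Ha)\,\theta_K&&\text{for sufficiently short $I$.}\label{eq:theta2}
\end{align}

\begin{lemma}\label{lem:canonical}
The unitary $\theta_H$ is independent of $z$, $f_1$, $f_2$, $u$ and $v$.
\end{lemma}
\begin{proof}
The phases of $u$ and $v$ cancel. Write $\pi=\pi^H$ and fix $z$.

Another choice of $f_2$ has the form $\phi f_2$, where $\phi$ is the identity near $z$ and near $z-\frac14$. If $w$ implements $\phi$, then $\pi(wvu)=\pi(w)\pi(vu)$ and $\pi(wv)=\pi(w)\pi(v)$. So $\theta_H$ is unchanged.

Another choice of $f_1$ has the form $f_1\phi$, where $\phi$ is the identity near $z$ and near $z+\frac14$. Now $\pi(vuw)=\pi(vu)\pi(w)$ and $\pi(uw)=\pi(u)\pi(w)$. So $\theta_H$ is replaced by $\pi(w)^*\theta_H\pi(w)$, which equals $\theta_H$ by \eqref{eq:theta1} and $g(w)=w$.

Finally, a pair $f_1,f_2$ that serves for $z$ serves for all nearby points. Thus $\theta_H$ is a locally constant function of $z\in\R$, and so is constant.
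\end{proof}

\begin{theorem}\label{thm:main}
For every conformal net $\A$ and every subgroup $G\subset\Aut(\A)$, the data $\boxtimes$, $T$, $\B$ and $\theta$ make $\Rep^G(\A)$ a $G$-crossed balanced $\mathrm{W}^*$-tensor category. They depend on no auxiliary choices.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:tensor} and~\ref{prop:braiding} and Lemma~\ref{lem:canonical}, it remains to show that $\theta$ is a crossed balance. By \eqref{eq:theta1}, $\theta_H$ is a unitary morphism $H\to T_gH$. It is natural because morphisms intertwine each of its three factors. It satisfies \eqref{T1} because $G$ fixes $u$ and $v$.

For \eqref{T2}, take $I$ short enough for \eqref{eq:theta2} and put $J=I^-$, so that $I-1\prec J\prec I$ by \eqref{eq:prec}. Choose unitaries $a\in X_I(H)$ and $b\in X_J(K)$. By \eqref{eq:shiftX}, we have $aV_g^*\in X_{I-1}(H)$. The representation $T_gK$ is twisted by $k=ghg^{-1}$, and $V_g^*V_k^*=V_{gh}^*$. As operators, $\theta_{T_kH}=\theta_H$ and $\theta_{T_gK}=\theta_K$. The four factors on the right of \eqref{T2} therefore act by
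\begin{align*}
L_I(a)b\ &\longmapsto\ L_J(bV_g^*)\,(aV_g^*)\,V_g&&\text{by \eqref{eq:B} for $J\prec I$,}\\
&\longmapsto\ L_{I-1}(aV_{gh}^*)\,b&&\text{by \eqref{eq:B} for $I-1\prec J$,}\\
&\longmapsto\ L_{I-1}(\theta_HaV_{gh}^*)\,\theta_Kb&&\text{by \eqref{eq:functor},}\\
&\longmapsto\ L_{I-1}(\theta_Ha)\,\theta_Kb&&\text{by the definition of $s_{gh}$.}
\end{align*}
By \eqref{eq:theta2}, the result is $\theta_{H\boxtimes K}L_I(a)b$. Since $L_I(a)b$ is unitary, \eqref{T2} follows.
\end{proof}

The case $G=\Aut(\A)$ is included, and the case $G=\{e\}$ shows that $\Rep(\A)$ is canonically balanced.

\section{Relation to Mar\'in-Salvador's construction}\label{sec:compare}

The construction is complete. We now compare it with the definitions of \cite{MSa}, to confirm that Theorem~\ref{thm:main} concerns the same structure.

\begin{proposition}\label{prop:same}
The tensor product, $G$-action and crossed braiding of Section~\ref{sec:main} are those of \cite[Sec.~3]{MSa}.
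\end{proposition}
\begin{proof}
In \cite{MSa}, an operator $a\in X_I(H)$ is recorded by the vector $a\Omega$, and $H\boxtimes_IK$ is called the fusion over $I$ on the left. Its path continuations are by definition the parallel transport in our local system. The action of $\A$ is defined by transporting \eqref{eq:action} along them, and the fusion of morphisms is \eqref{eq:functor}.

Put $S_-=(-\frac12,0)$ and $S_+=(0,\frac12)$. The tensor product of \cite{MSa} is $H\boxtimes_{S_-}K$, so its vector $a\Omega\otimes\eta$ is our $L_{S_-}(a)\eta$. On dense subspaces of bounded vectors, the associator, unitors and tensorators are defined there by
\begin{gather*}
(\xi\otimes\eta)\otimes\chi\mapsto\xi\otimes(\eta\otimes\chi),\qquad\Omega\otimes\eta\mapsto\eta,\\
\xi\otimes y\Omega\mapsto\pi^H_{S_+}(y)\xi\quad(y\in\A(S_+)),\qquad\xi\otimes\eta\mapsto\xi\otimes\eta.
\end{gather*}
Substitute $\xi=a\Omega=aV_k^*\Omega$ with $a\in X_{S_-}(H)$, and in the first formula also $\eta=b\Omega$ with $b\in X_{S_-}(K)$. These become the formulas for $\alpha$, $\ell$, $r$ and $s_k$ in Proposition~\ref{prop:tensor}. The map $i_k$ is $V_k^*$ in both constructions.

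The braiding of \cite{MSa} is path continuation from $S_-$ to $S_+$, followed by the flip. For $a\in X_{S_+}(H)$ and $b\in X_{S_-}(K)$, it therefore sends $L_{S_+}(a)b\Omega$ to
\[
b\Omega\otimes a\Omega=L_{S_-}(bV_g^*)a\Omega\in T_gK\boxtimes H.
\]
So does $\B_{H,K}$, by \eqref{eq:B} for $S_-\prec S_+$. The vectors $L_{S_+}(a)b\Omega$ are dense, because $\Omega$ is cyclic for $\A(S_-)$ by the Reeh--Schlieder theorem \cite[Cor.~2.8]{GF93}.
\end{proof}

We recall how $L_0$ is defined on a twisted representation. Let $\Dcal_\A$ be the topological group of pairs $(f,u)$, with $f\in\Dcal$ and $u$ an implementer of $f$. By \cite{Hen19} (see also \cite[Sec.~2.1]{Gui21}), it is the colimit, over the intervals of $S^1$, of the subgroups of pairs supported in an interval. Hence there is a unique continuous representation $U^H$ of $\Dcal_\A$ with $U^H(f,u)=\pi^H(u)$ for local $f$. The universal cover of the M\"obius group acts on $H$ through $m\mapsto(m,U(m))$, and $L_0$ is the generator of its rotations. This is the action used in \cite[Sec.~3.5]{MSa}, since a projective representation of a perfect group has at most one unitary lift.

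\begin{proposition}\label{prop:L0}
For every twisted representation $H$, we have $\theta_H=e^{-2\pi iL_0}$.
\end{proposition}
\begin{proof}
The rotation by $-2\pi$ is $\tau:t\mapsto t-1$, and it acts on $H_0$ as the identity. So $e^{-2\pi iL_0}=U^H(\tau,1)$. Now apply $U^H$ to the identity $(\tau,1)=(f_3,vu)^{-1}(f_2,v)(f_1,u)$.
\end{proof}

\begin{thebibliography}{CKLW18}

\bibitem[CKLW18]{CKLW} S.~Carpi, Y.~Kawahigashi, R.~Longo and M.~Weiner, \emph{From vertex operator algebras to conformal nets and back}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1213.

\bibitem[DFK04]{DFK04} C.~D'Antoni, K.~Fredenhagen and S.~K\"oster, \emph{Implementation of conformal covariance by diffeomorphism symmetry}, Lett. Math. Phys. \textbf{67} (2004), 239--247.

\bibitem[FJ96]{FJ96} K.~Fredenhagen and M.~J\"or\ss, \emph{Conformal Haag--Kastler nets, pointlike localized fields and the existence of operator product expansions}, Comm. Math. Phys. \textbf{176} (1996), 541--554.

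\bibitem[GF93]{GF93} F.~Gabbiani and J.~Fr\"ohlich, \emph{Operator algebras and conformal field theory}, Comm. Math. Phys. \textbf{155} (1993), 569--640.

\bibitem[GL96]{GL96} D.~Guido and R.~Longo, \emph{The conformal spin and statistics theorem}, Comm. Math. Phys. \textbf{181} (1996), 11--35.

\bibitem[Gui21]{Gui21} B.~Gui, \emph{Categorical extensions of conformal nets}, Comm. Math. Phys. \textbf{383} (2021), 763--839.

\bibitem[Hen19]{Hen19} A.~Henriques, \emph{Loop groups and diffeomorphism groups of the circle as colimits}, Comm. Math. Phys. \textbf{366} (2019), 537--565.

\bibitem[MS26a]{MSa} A.~Mar\'in-Salvador, \emph{Twisted representations of conformal nets and crossed balanced tensor categories}, arXiv:2606.03623.

\bibitem[MS26b]{MSb} A.~Mar\'in-Salvador, \emph{The balanced structure on the category of representations of a conformal net}, arXiv:2605.18446.

\bibitem[M\"ug05]{Mug05} M.~M\"uger, \emph{Conformal orbifold theories and braided crossed $G$-categories}, Comm. Math. Phys. \textbf{260} (2005), 727--762.

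\bibitem[Tak02]{Tak} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 2002.

\bibitem[Thu74]{Thu74} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem[Was98]{Was98} A.~Wassermann, \emph{Operator algebras and conformal field theory III}, Invent. Math. \textbf{133} (1998), 467--538.

\bibitem[Wei05]{Wei05} M.~Weiner, \emph{Conformal covariance and related properties of chiral QFT}, Ph.D. thesis, Universit\`a di Roma Tor Vergata, 2005, arXiv:math/0703336.

\end{thebibliography}
\end{document}
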